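\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Subdivisions with prescribed core vertices and path lengths\\ in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen conjectured, and Liu and Montgomery proved, that large average degree forces a subdivision of $K_t$ whose paths all have the same length. We study what happens when the ends of the paths are prescribed as well.

We show that every $n$-vertex graph with connectivity at least $CkR\log n$ has an interval $[\ell,R\ell]$ within which parity is the only obstruction to joining $k$ given pairs of vertices by disjoint paths of given lengths. The connectivity is best possible up to a factor $O(\log n)$. In particular, connectivity $Ct^2\log n$ ensures that any $2t-1$ vertices include the core vertices of a balanced subdivision of $K_t$, and connectivity $Ck\log n$ ensures that any $k$ vertices lie on a cycle whose length is a power of two.
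\end{abstract}

\section{Introduction}

A \emph{subdivision} of a graph $H$ is obtained by replacing its edges with internally disjoint paths. The original vertices are its \emph{core} vertices. Mader \cite{Mad67} showed that large average degree forces a subdivision of $K_t$. Bollob\'as and Thomason \cite{BT98}, and Koml\'os and Szemer\'edi \cite{KS96}, showed that average degree $O(t^2)$ is enough. These results have been strengthened in two directions.

The first direction prescribes the core vertices. A graph is \emph{$k$-linked} if any $k$ disjoint pairs of vertices can be joined by disjoint paths. Bollob\'as and Thomason \cite{BT96} proved that connectivity linear in $k$ suffices, and Thomas and Wollan \cite{TW} reduced the bound to $10k$. Hence connectivity $O(t^2)$ allows any $t$ vertices to be the core of a subdivision of $K_t$.

The second direction controls the lengths. A subdivision is \emph{balanced} if all its paths have the same length. Liu and Montgomery \cite{LM} proved the conjecture of Thomassen \cite{Tho84} that large average degree forces a balanced subdivision of $K_t$. Wang \cite{Wang} showed that average degree $t^{2+o(1)}$ suffices. The optimal order $t^2$ was obtained by Gil Fern\'andez, Hyde, Liu, Pikhurko and Wu \cite{FHLPW}, and by Luan, Tang, Wang and Yang \cite{LTWY}. These proofs begin by passing to an expander subgraph, which may be tiny, and so they give no control over the position of the core.

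For prescribed core vertices, the results we know are of two kinds. Under connectivity assumptions, one can control the lengths modulo fixed integers; see Thomassen \cite{Tho83}, Chen, Chen, Gao and Hu \cite{CCGH}, and, for parity, Kawarabayashi and Reed \cite{KR} and Joos \cite{Joos}. Exact lengths have been obtained in dense graphs or under expansion assumptions; see for example \cite{LM,WW}.

In this paper we ask whether connectivity alone allows us to prescribe both the core vertices and the exact lengths. We allow $H$ to have loops and parallel edges. If $V(H)\subseteq V(G)$, a \emph{rooted subdivision} of $H$ in $G$ is one in which each vertex of $H$ represents itself. We write $P_e$ for the path (a cycle, if $e$ is a loop) that replaces the edge $e$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all positive integers $k$ and $R$. For every $n$-vertex graph $G$ with connectivity at least $CkR\log n$, there is an integer $\ell\ge2$ with the following property.

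Let $H$ be a multigraph with at most $k$ edges and at most $2k$ vertices, where $V(H)\subseteq V(G)$. For each $e\in E(H)$ let $\ell_e\in[\ell,R\ell]$ be an integer. Suppose that $G$ has a rooted subdivision of $H$ in which each $P_e$ has length at least $2$ and congruent to $\ell_e$ modulo $2$. Then $G$ has a rooted subdivision of $H$ in which each $P_e$ has length exactly $\ell_e$.
\end{theorem}

The parity assumption is clearly necessary. The connectivity is optimal up to a factor $O(\log n)$. Indeed, in $K_{\kappa,n-\kappa}$ a path of length at least $R-1$ has at least $(R-3)/2$ internal vertices in the class of size $\kappa$, so connectivity of order $kR$ is needed. We have not been able to remove the factor $\log n$.

Theorem \ref{thm:main} and its proof have the following consequences.

\begin{cor}\label{cor:main}
There is a constant $C'$ such that the following holds for all $t\ge2$, all $k\ge1$ and every $n$-vertex graph $G$.
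\begin{enumerate}
\item[(i)] If $G$ has connectivity at least $C't^2\log n$, then any $t$ vertices form the core of a subdivision of $K_t$ whose path lengths differ by at most one.
\item[(ii)] If $G$ has connectivity at least $C't^2\log n$, then any $2t-1$ vertices include the core of a balanced subdivision of $K_t$.
\item[(iii)] If $G$ has connectivity at least $C'k\log n$, then any $k$ vertices lie, in any given cyclic order, on a cycle whose length is a power of two.
\item[(iv)] If $\chi(G)\ge C't^2\log n$, then $G$ contains a balanced subdivision of $K_t$ whose paths have odd length greater than one.
\end{enumerate}
\end{cor}

Bipartite graphs show that, for $t\ge3$, neither the difference one in (i) nor the number $2t-1$ in (ii) can be improved. Part (iii) is a rooted counterpart of the theorem of Liu and Montgomery \cite{LM} on cycles whose length is a power of two.

The proof uses no expanders. We split $G$ at random into a few highly connected sets, each containing many neighbours of every vertex, using a sampling theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK}. A cycle can then be entered and left at any two of its vertices, so we can choose the difference between the lengths of its two arcs. A chain of $O(\log n)$ cycles with geometrically increasing differences gives a long range of lengths. This is a variant of the adjusters of \cite{LM}, in which each cycle gives a difference of two.

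The main difficulty is that the connecting paths could be much longer than this range, since we have no bound on distances in $G$. We resolve it by building the cycles from the set that contains the largest disjoint linear forests. The choice of that set forces most connecting paths in the other sets to be short, and a rerouting argument handles those that we cannot afford to discard. A sampled highly connected set is also used to close paths into cycles in recent work on the Erd\H{o}s--P\'osa property \cite{EP}.

Section \ref{sec:pre} collects the tools. We construct short connecting paths in Section \ref{sec:links} and adjusters in Section \ref{sec:adj}. In Section \ref{sec:sub} we combine them for graphs that are bipartite or far from bipartite. Theorem \ref{thm:main} and Corollary \ref{cor:main} are deduced in Section \ref{sec:proof}.

\subsection{Notation}

All graphs are finite and, apart from $H$, simple. Disjoint means vertex-disjoint. The \emph{length} of a path is its number of edges. A \emph{linear forest} is a union of disjoint paths, where a single vertex counts as a path. An \emph{odd cycle transversal} is a vertex set whose deletion leaves a bipartite graph. Logarithms are to base $2$. We do not optimize constants.

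\section{Preliminaries}\label{sec:pre}

\subsection{Good sets and links}

\begin{defn}
A set $U\subseteq V(G)$ is \emph{$d$-good} if $G[U]$ is $d$-connected and every vertex of $G$ has at least $d$ neighbours in $U$. For $x,y\notin U$, possibly equal, an \emph{$x,y$-link in $U$} is a path in $G[U]$ with at least two vertices, whose first vertex is adjacent to $x$ and whose last vertex is adjacent to $y$.
\end{defn}

A superset of a $d$-good set is $d$-good. Deleting $j<d$ vertices from a $d$-good set leaves a $(d-j)$-good set.

We use the following special case of the sampling theorem.

\begin{lemma}[\cite{CGGHK}]\label{lem:sample}
There is a constant $C_0$ such that the following holds. Let $G$ be a $\kappa$-connected $n$-vertex graph with $\kappa\ge C_0\log n$. Let $S$ contain each vertex independently with probability $1/8$. Then, with probability at least $99/100$, the graph $G[S]$ has connectivity at least $\kappa/C_0$.
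\end{lemma}

\begin{cor}\label{cor:partition}
There is a constant $C_1$ such that, for every integer $d\ge\log n$, the vertex set of every $n$-vertex graph with connectivity at least $C_1d$ can be partitioned into eight $d$-good sets.
\end{cor}

\begin{proof}
Assign the vertices to eight sets independently and uniformly. For large $C_1$, Lemma \ref{lem:sample} shows that all eight induced graphs are $d$-connected with probability at least $92/100$. By Chernoff's inequality, the probability that some vertex has fewer than $C_1d/16$ neighbours in some set is at most $8ne^{-C_1d/64}<1/2$.
\end{proof}

Thomas and Wollan \cite{TW} proved that every $10h$-connected graph is $h$-linked. Applying this to $2h$ distinct neighbours gives the next lemma. Here and below, a vertex may occur more than once in a list of pairs.

\begin{lemma}\label{lem:link}
If $U$ is $10h$-good, then any $h$ pairs of vertices outside $U$ have disjoint links in $U$.
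\end{lemma}

\subsection{Small highly connected minors}

The following lemma combines two standard arguments of Mader.

\begin{lemma}\label{lem:minor}
Every graph with minimum degree at least $8r$ has an $r$-connected minor with at most $8r$ vertices.
\end{lemma}

\begin{proof}
Take a minor-minimal nonempty graph $J_0$ with $|E(J_0)|\ge4r|V(J_0)|$ among the minors of the given graph. Then equality holds, there is no isolated vertex, and every edge lies in at least $4r$ triangles. Some vertex has degree at most $8r$, and its neighbourhood induces a graph with minimum degree at least $4r$. By a theorem of Mader \cite{Mad72}, every graph with average degree at least $4r$ has an $r$-connected subgraph.
\end{proof}

\subsection{Rerouting paths}

A path \emph{ends in $Z$} if its last vertex, and no other, belongs to $Z$. The next argument is familiar from Pym's linkage theorem \cite{Pym}; see also \cite{DT}. We include it because we need to control the lengths of the new paths.

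\begin{lemma}\label{lem:reroute}
Let each of $\mathcal P$ and $\mathcal Q$ be a family of disjoint paths ending in $Z$. Then there is a family $\{P':P\in\mathcal P\}$ of disjoint paths ending in $Z$ such that
\begin{enumerate}
\item[(i)] $P'$ has the same first vertex as $P$, and lies in the union of $P$ and at most one path of $\mathcal Q$;
\item[(ii)] at most $|\mathcal P|$ paths of $\mathcal Q$ meet $\bigcup_{P\in\mathcal P}P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonempty initial segment of each $P\in\mathcal P$, and let $S$ be the set of vertices in these segments. Call a vertex \emph{exposed} if it is the last vertex in $S$ of some $Q\in\mathcal Q$. We require each segment either to be its whole path or to finish at an exposed vertex. Taking the whole paths meets this requirement. Subject to it, minimize $|S|$.

Every exposed vertex $v$ is the last vertex of its segment. Otherwise we could cut that segment at $v$. Then $v$ and all exposed ends of the other segments would remain exposed, contradicting minimality.

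Extend each segment that finishes at an exposed vertex along the corresponding path of $\mathcal Q$ to $Z$. The added vertices avoid $S$, and different extensions use different paths of $\mathcal Q$. So the resulting paths are disjoint and satisfy (i). A path of $\mathcal Q$ meeting one of them also meets $S$, and therefore contains an exposed vertex. There are at most $|\mathcal P|$ exposed vertices, which proves (ii).
\end{proof}

\subsection{Odd cycles}

\begin{lemma}[Rautenbach and Reed \cite{RR}]\label{lem:RR}
Every $576p$-connected graph has either $p$ disjoint odd cycles or an odd cycle transversal of size at most $2p-2$.
\end{lemma}

\section{Constructing short links}\label{sec:links}

Suppose that a good set contains few disjoint long paths. Then most of the links given by Lemma \ref{lem:link} are short. We show that all the links can be made short at the cost of a logarithmic factor.

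\begin{lemma}\label{lem:short}
Let $M,h,\sigma$ be positive integers with $20h\le M$. Let $U_1,U_2$ be disjoint $32M$-good sets and let $U=U_1\cup U_2$. Suppose that $G[U]$ does not contain $M$ disjoint paths, each with more than $\sigma$ vertices. Then any $h$ pairs of vertices outside $U$ have disjoint links in $U$, each with at most $(2\log h+22)\sigma$ vertices.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:minor}, $G[U_1]$ has a $4M$-connected minor $J$ with at most $32M$ vertices. Identify the vertices of $J$ with their branch sets. Call a branch set \emph{long} if it contains a path with more than $\sigma$ vertices, and \emph{short} otherwise. Fewer than $M$ branch sets are long. Choose $3M$ short branch sets, and assign to each a different neighbour in $U_2$. Let $Z$ be the set of these neighbours.

Call the $2h$ entries of the given pairs \emph{sources}. We first construct disjoint paths in $G[U_2]$, one for each source, that start at a neighbour of the source and end in $Z$. We do this in rounds, ensuring that after round $i$ each path has at most $i\sigma$ vertices.

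Let $\mathcal P$ be the current family, and suppose that $u\ge1$ sources do not yet have a path. Put $a=\lfloor3M/u\rfloor$. Choose pairwise disjoint sets of $a$ neighbours in $U_2$, one set for each of these $u$ sources. As $u\le2h\le M/10$, we have
\[
2.9M\le ua\le3M.
\]
By Menger's theorem, $G[U_2]$ contains $ua$ disjoint paths that start at the chosen neighbours and end in $Z$. Discard those with more than $\sigma$ vertices, of which there are fewer than $M$, and let $\mathcal Q$ be the rest.

Reroute $\mathcal P$ using Lemma \ref{lem:reroute}. Each of its paths gains at most $\sigma$ vertices. At least
\[
ua-M-2h\ge ua-1.1M\ge ua/2
\]
paths of $\mathcal Q$ avoid the rerouted paths. Each source accounts for at most $a$ of them. So at least $u/2$ further sources can be given a path with at most $\sigma$ vertices. After at most $\log h+2$ rounds, every source has a path.

These paths determine $2h$ distinct short branch sets. We join them in $J$, one pair at a time, by disjoint paths consisting of at most $18$ short branch sets. When joining a pair, delete from $J$ the long branch sets, the branch sets of the other sources, and those used for earlier pairs. At most $M+20h\le2M$ branch sets are deleted. The remaining graph is $2M$-connected and has at most $32M$ vertices. Among $2M$ internally disjoint paths joining the pair, one therefore has at most $16$ internal vertices.

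Each path chosen in $J$ gives a path in $G[U_1]$ with at most $18\sigma$ vertices, which joins the paths of the two sources. The resulting links are disjoint, and each has at most $2(\log h+2)\sigma+18\sigma$ vertices.
\end{proof}

In the rest of the paper, $G$ has $n$ vertices, $m=\lceil\log n\rceil\ge40$, and $q$ is a positive integer. The following parameter determines the scale of the construction.

\begin{defn}
For $X\subseteq V(G)$ with $|X|\ge q$, let $\tau(X)$ be the largest integer $s$ such that $G[X]$ contains $q$ disjoint linear forests, each with at most $m$ components and at least $s$ vertices.
\end{defn}

The parameter $\tau$ is monotone under inclusion. We will repeatedly use the following immediate property.
\begin{quote}
$(*)$ If $\tau(X)\le s$, then in any family of disjoint linear forests in $G[X]$, each with at most $m$ components, fewer than $q$ members have more than $s$ vertices.
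\end{quote}

\begin{cor}\label{cor:short}
Let $U_1,U_2$ be disjoint $32qm$-good sets and let $U=U_1\cup U_2$. Let $s\ge m$ be an integer with $\tau(U)\le s$. Then any list of at most $2q$ pairs of vertices outside $U$ has disjoint links in $U$, each with at most $3s$ vertices.
\end{cor}

\begin{proof}
Put $M=qm$ and $\sigma=\lfloor s/m\rfloor$. If $G[U]$ had $M$ disjoint paths with more than $\sigma$ vertices each, then grouping them $m$ at a time would contradict $(*)$. The number $h$ of pairs satisfies $20h\le40q\le M$ and $h\le n$. So Lemma \ref{lem:short} gives links with at most $(2m+22)\sigma\le3s$ vertices.
\end{proof}

\section{Constructing adjusters}\label{sec:adj}

\subsection{Adjusting the length}

Call a nonempty finite set of integers \emph{thick} if its consecutive elements differ by at most two. Its \emph{range} is the difference between its largest and smallest elements. A sumset of thick sets is thick, and the ranges add.

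\begin{defn}
An \emph{$s$-adjuster} is a graph $A$ with at most $4s$ vertices and two distinguished vertices, its \emph{entry} and \emph{exit}, such that the lengths of the paths in $A$ from entry to exit include a thick set of range at least $s/30$.
\end{defn}

\begin{lemma}\label{lem:adjuster}
Let $X,Y_1,Y_2$ be disjoint sets, where $Y_1$ and $Y_2$ are $60qm$-good. Suppose that $s=\tau(X)\ge120$ and $\tau(Y_1\cup Y_2)\le s$. Then $G[X\cup Y_1\cup Y_2]$ contains $q$ disjoint $s$-adjusters.
\end{lemma}

\begin{proof}
Let $b$ be the largest integer with $2^{b+2}\le s/3$. Then $1\le b\le m$ and $2^b>s/24$.

Take $q$ disjoint linear forests in $G[X]$ as in the definition of $\tau(X)$. List the vertices of each forest path by path, in order along each path. From each list take three disjoint \emph{groups} of $2^{b+2}-4$ consecutive vertices. Split each group into consecutive blocks of sizes $4,8,\dots,2^{b+1}$, and let $F_1,\dots,F_b$ be the subforests on these blocks. We obtain $3q$ groups. Within a group, the forests $F_j$ have at most $m+b\le2m$ components in total.

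\medskip\noindent\emph{Closing the cycles.}
For every $F_j$ in every group, join the components of $F_j$ cyclically by links in $Y_1$. At most $6qm$ links are required, so Lemma \ref{lem:link} provides them disjointly. Each $F_j$ now lies in a cycle $C_j$ of length at least $2^{j+1}$, and all these cycles are disjoint.

\medskip\noindent\emph{Choosing the differences.}
Within each group, put $D_0=0$. For $j=1,\dots,b$, choose $d_j\in\{D_{j-1}+1,D_{j-1}+2\}$ with the same parity as $|C_j|$, and put $D_j=D_{j-1}+d_j$. Induction gives
\[
2^j-1\le D_j\le2^{j+1}-2\qquad\text{and}\qquad d_j\le2^j<|C_j|.
\]
We may therefore choose $x_j,y_j\in V(C_j)$ that divide $C_j$ into arcs of lengths $(|C_j|-d_j)/2$ and $(|C_j|+d_j)/2$.

Let $\Sigma_j$ be the set of subset sums of $d_1,\dots,d_j$, with $\Sigma_0=\{0\}$. Then $\Sigma_j=\Sigma_{j-1}\cup(d_j+\Sigma_{j-1})$, and $d_j$ exceeds $\max\Sigma_{j-1}=D_{j-1}$ by one or two. Thus $\Sigma_b$ is thick, with range
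\[
D_b\ge s/24-1\ge s/30.
\]

\medskip\noindent\emph{Joining the cycles.}
For every group and every $j<b$, take a $y_j,x_{j+1}$-link in $Y_2$. There are at most $3qm$ such links, so they too can be chosen disjoint. Each group now gives a chain of cycles with entry $x_1$ and exit $y_b$. The lengths of the paths through the chain include a translate of $\Sigma_b$.

It remains to bound the sizes of the chains. If the links of a group in $Y_1$ have more than $2s$ vertices in total, then some set of at most $m$ of them has more than $s$ vertices. By $(*)$, this happens for fewer than $q$ groups. Similarly, fewer than $q$ groups have more than $s$ vertices in their links in $Y_2$. Each of the remaining groups, of which there are at least $q$, gives a chain with at most $s/3+2s+s\le4s$ vertices.
\end{proof}

\subsection{Adjusting the parity}

\begin{lemma}\label{lem:odd}
Let $q\ge12k$. Let $W_1,W_2$ be disjoint $60qm$-good sets and let $W=W_1\cup W_2$. Let $s\ge m$ be an integer with $\tau(W)\le s$. Suppose that every odd cycle transversal of $G$ has size at least $6k$. Then $G$ contains $3k$ disjoint odd cycles, each with at most $4s$ vertices and with at most two vertices outside $W$.
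\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:RR} to $G[W]$ with $p=2q$, noting that $60qm\ge576p$. If $G[W]$ has $2q$ disjoint odd cycles, then by $(*)$ at least $q$ of them have at most $s$ vertices, and we are done.

Otherwise, deleting at most $4q$ vertices from $W$ leaves a set $W'$ such that $G[W']$ is bipartite. Fix a proper $2$-colouring of $G[W']$. Colour each remaining vertex of $G$ so that at least half of its neighbours in $W'$ have the opposite colour. The vertices of a maximal matching of monochromatic edges form an odd cycle transversal of $G$. Hence there are disjoint monochromatic edges $u_iv_i$ for $1\le i\le3k$.

Choose neighbours $u_i',v_i'\in W'$ of $u_i,v_i$, respectively, with the colour opposite to that of $u_i$ and $v_i$. We may choose them so that the $12k$ named vertices are distinct. Remove these vertices and $W\setminus W'$ from $W_1$ and $W_2$. At most $5q$ vertices are removed, so the two remaining sets are $32qm$-good. By Corollary \ref{cor:short}, their union contains disjoint $u_i',v_i'$-links with at most $3s$ vertices each.

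Each link gives a path from $u_i'$ to $v_i'$ in $G[W']$. This path has even length, because its ends have the same colour. Together with the path $u_i'u_iv_iv_i'$, it forms an odd cycle with at most $3s+4\le4s$ vertices. Only $u_i$ and $v_i$ can lie outside $W$.
\end{proof}

\section{Constructing subdivisions with prescribed lengths}\label{sec:sub}

We now treat the two extreme cases of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:core}
There is a constant $C_2$ such that the following holds for all positive integers $k$ and $R$. For every $n$-vertex graph $G$ with connectivity at least $C_2kR\log n$, there is an integer $\ell\ge2$ with the following property.

Let $H$ be a multigraph with at most $k$ edges and at most $2k$ vertices, where $V(H)\subseteq V(G)$, and let $\ell_e\in[\ell,R\ell]$ be an integer for each $e\in E(H)$. Suppose that either
\begin{enumerate}
\item[(a)] $G$ is bipartite, and $\ell_e$ is even exactly when the ends of $e$ are in the same class; or
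\item[(b)] every odd cycle transversal of $G$ has size at least $6k$.
\end{enumerate}
Then $G$ has a rooted subdivision of $H$ in which each $P_e$ has length $\ell_e$.
\end{lemma}

\begin{proof}
Put $r=90000R$, $q=k(r+4)$ and $m=\lceil\log n\rceil$. Take $C_2$ large. Then $m\ge40$, since $n$ exceeds the connectivity of $G$. By Corollary \ref{cor:partition}, $V(G)$ can be partitioned into eight $60qm$-good sets.

Pair up these sets to obtain four sets
\[
X,\qquad Y=Y_1\cup Y_2,\qquad U=U_1\cup U_2,\qquad W=W_1\cup W_2,
\]
named so that $s=\tau(X)$ is the largest of the four values of $\tau$. The graph $G[X]$ has minimum degree at least $60qm$, and so contains a path with at least $60qm$ vertices. Cutting this path into $q$ pieces shows that $s\ge60m$. We set
\[
\ell=3000s,
\]
which does not depend on $H$ or on the lengths $\ell_e$.

\medskip\noindent\emph{Choosing the pieces.}
In case (b), Lemma \ref{lem:odd} gives $3k$ disjoint odd cycles, and at least $k$ of them avoid $V(H)$. Assign a different such cycle $O_e$ to each edge $e$. Choose an entry and an exit on $O_e$ so that the lengths of its two arcs differ by one. In case (a), we use no odd cycles.

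Let $S$ consist of $V(H)$ and the vertices of the cycles $O_e$ outside $W$. Then $|S|\le4k$. By Lemma \ref{lem:adjuster}, $G[X\cup Y]$ contains $q$ disjoint $s$-adjusters, and at least $kr$ of them avoid $S$. Assign $r$ of these, $A_{e,1},\dots,A_{e,r}$, to each edge $e$. The assigned adjusters, the cycles $O_e$ and the set $V(H)$ are pairwise disjoint, and all avoid $U\setminus S$.

\medskip\noindent\emph{Linking the pieces.}
For each edge $e$ with ends $x,y$, consider the sequence $O_e,A_{e,1},\dots,A_{e,r}$, omitting $O_e$ in case (a). We ask for links
\begin{itemize}
\item from $x$ to the entry of the first member;
\item from the exit of each member to the entry of the next;
\item from the exit of $A_{e,j}$ to $y$, for every $1\le j\le r$.
\end{itemize}
There are at most $k(2r+1)\le2q$ links in total. The sets $U_1\setminus S$ and $U_2\setminus S$ are $32qm$-good. So Corollary \ref{cor:short} provides disjoint links in $U\setminus S$ with at most $3s$ vertices each. Together with its two attaching edges, each link has length at most $4s$.

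The structures belonging to different edges of $H$ meet only in $V(H)$. We can therefore choose each $P_e$ separately.

\medskip\noindent\emph{Choosing the length.}
Fix $e$. For $1\le j\le r$, consider the routes that start at $x$, follow the sequence up to $A_{e,j}$, and then take the link to $y$. In each adjuster, use only paths whose lengths belong to a fixed thick set of range at least $s/30$.

The lengths of these routes form a thick set $\Lambda_j$ of range at least $js/30$. In case (b), the two arcs of $O_e$ make $\Lambda_j$ a full interval of integers. Put $a_j=\min\Lambda_j$. A route uses at most $j+2$ links and $j+1$ members of the sequence, each contributing at most $4s$ to its length. Passing from $j$ to $j+1$ adds one link and one adjuster, and replaces the final link. Hence
\[
a_j\le(8j+12)s\qquad\text{and}\qquad a_{j+1}\le a_j+12s.
\]
In particular, $a_{360}\le2892s\le\ell_e$. Let $j\in[360,r]$ be largest with $a_j\le\ell_e$. If $j<r$, then
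\[
\ell_e<a_{j+1}\le a_j+12s\le a_j+js/30.
\]
If $j=r$, then $\ell_e\le R\ell=rs/30\le a_j+js/30$. In both cases,
\[
\min\Lambda_j\le\ell_e\le\max\Lambda_j.
\]

In case (b), this gives $\ell_e\in\Lambda_j$. In case (a), thickness shows that $\Lambda_j$ contains $\ell_e$ or $\ell_e+1$. All its elements have the parity of $\ell_e$, so again $\ell_e\in\Lambda_j$. We take $P_e$ to be a route of this length.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The remaining graphs are close to bipartite, and the following observation reduces them to case (a).

\begin{lemma}\label{lem:bip}
Let $G$ be $\kappa$-connected, where $\kappa\ge18k$. If $G$ has an odd cycle transversal of size less than $6k$, then $G$ has a spanning bipartite subgraph with connectivity at least $\kappa/3$.
\end{lemma}

\begin{proof}
Let $T$ be the transversal. The graph $G-T$ is bipartite and has connectivity at least $2\kappa/3$. Every vertex of $T$ has at least $\kappa/3$ neighbours in one of its two classes. Add each vertex of $T$ to $G-T$ with just its edges to such a class. Adding a vertex with at least $\kappa/3$ neighbours keeps the connectivity at least $\kappa/3$.
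\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C=\max\{24C_2,18\}$. If every odd cycle transversal of $G$ has size at least $6k$, apply Lemma \ref{lem:core}(b).

Otherwise, let $G'$ be the spanning bipartite subgraph given by Lemma \ref{lem:bip}, and colour $V(G)$ by its classes. Apply Lemma \ref{lem:core} to $G'$ with $2k$ and $4R$ in place of $k$ and $R$, obtaining an integer $\ell'$. Put $\ell=4\ell'$.

Let $H$ and $(\ell_e)$ be given, together with a rooted subdivision $(P_e)$ having the right parities and all lengths at least two. We form a multigraph $H'$ with prescribed lengths, starting from the vertex set $V(H)$. Consider an edge $e$ with ends $x,y$. If $\ell_e$ has the parity required of an $x,y$-walk in $G'$, keep $e$ with length $\ell_e$.

If not, then $P_e$ contains a monochromatic edge $uv$, where $u$ precedes $v$ on the way from $x$ to $y$. As $P_e$ has length at least two, we do not have both $u=x$ and $v=y$. Add $u,v$ to the vertex set. Replace $e$ by the edges $xu$ and $vy$, omitting the first if $u=x$ and the second if $v=y$.

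If only one edge remains, give it length $\ell_e-1$. If both remain, give $xu$ the length in $\{\ell',\ell'+1\}$ of the parity required in $G'$, and give $vy$ the length that makes their sum $\ell_e-1$. All these lengths belong to $[\ell',4R\ell']$. They have the parities required in $G'$, since $u$ and $v$ have the same colour.

The multigraph $H'$ has at most $2k$ edges and at most $4k$ vertices. Its new vertices are internal vertices of the paths $P_e$, so those arising from different edges are distinct. Lemma \ref{lem:core}(a) gives a rooted subdivision of $H'$ in $G'$ with the prescribed lengths. Adding the chosen edges $uv$ gives the required subdivision of $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $C'$ large. In parts (i), (ii) and (iv), put $k=\binom t2$ and $R=2$.

(i) Apply Lemma \ref{lem:link} with $U$ the set of vertices outside the prescribed core. This gives a rooted subdivision of $K_t$ with all lengths at least two. Choose each $\ell_e\in\{\ell,\ell+1\}$ with the parity of the corresponding path, and apply Theorem \ref{thm:main}.

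(ii) If every odd cycle transversal has size at least $6k$, apply Lemma \ref{lem:core}(b) with all lengths equal. Otherwise pass to the subgraph of Lemma \ref{lem:bip}. Some $t$ of the given vertices lie in the same class. Apply Lemma \ref{lem:core}(a) to them, with all lengths equal to one even integer in $[\ell,2\ell]$.

(iii) Let $H$ be the cycle through the given vertices in the given order, interpreted as a loop if $k=1$ and a double edge if $k=2$. Put $R=5$. By Lemma \ref{lem:bip}, we may assume that $G$ is bipartite or satisfies Lemma \ref{lem:core}(b). In either case there is a choice of parities, with even sum, for which all lengths in $[\ell,5\ell]$ of those parities can be realised. Increasing one length by two at a time, we obtain every even total length between $k(\ell+1)$ and $k(5\ell-1)$. Since $5\ell-1\ge2(\ell+1)$, one of these is a power of two.

(iv) Gir\~ao and Narayanan \cite{GN} proved that every graph with chromatic number at least $7j+1$ has a subgraph whose connectivity and chromatic number are both at least $j$. Take $j=\lceil2C_2k\log n\rceil+6k+2$. The resulting subgraph satisfies Lemma \ref{lem:core}(b). Apply that lemma with all lengths equal to one odd integer in $[\ell,2\ell]$.
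\end{proof}

\section*{Concluding remark}

We do not know whether Theorem \ref{thm:main} holds with connectivity depending only on $k$ and $R$, even in the special cases given by Corollary \ref{cor:main}. The logarithm enters the proof through the random partition, and again because each adjuster uses $O(\log n)$ links. A proof for constant connectivity would have to replace both steps.

\end{document}
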